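\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cost}{\operatorname{cost}}
\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus

\title{Cops and Robber in Graphs Excluding a Fat Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1986, Andreae proved that a bounded number of cops can catch a robber on every connected graph excluding a fixed minor.
Fat minors are the large-scale counterpart of minors.
Graphs that exclude one need not be quasi-isometric to minor-free graphs, so the classical theory does not carry over to them automatically.

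We prove the coarse form of Andreae's theorem in full generality.
For every $h$ there are $k$ and $g$ such that, on every connected graph with no $\delta$-fat $K_h$ minor, $k$ cops moving at the speed of the robber can come within distance $g\delta$ of him.
No assumption is made on degrees or growth, and $k$ does not depend on $\delta$.
In particular, in every class excluding an induced minor, boundedly many cops can come within bounded distance of the robber.
\end{abstract}

\maketitle

\section{Introduction}

In 1984, Aigner and Fromme~\cite{AF} proved that three cops can catch a robber on any connected planar graph.
In this game the cops choose their starting vertices, and then the robber chooses his.
The two sides then take turns with full information, and in a turn each piece of the moving side stays put or crosses one edge.
The least number of cops that can force a capture is the \emph{cop number} of the graph.

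Their argument rests on the fact that one cop can guard a shortest path, and this fact has been used ever since.
Quilliot~\cite{Q} used it to bound the cop number in terms of the genus.
In 1986, Andreae~\cite{A} extended the result to all proper minor-closed classes, showing that connected $K_h$-minor-free graphs have cop number $\Oh(h^2)$.
Bounded cop number has also been established for some dense classes, such as graphs without long induced cycles~\cite{JKT} and string graphs~\cite{GGJKK}.

All of these classes exclude a \emph{fat minor}, the central notion of coarse graph theory~\cite{GP}.
For an integer $\delta\geq1$, a \emph{$\delta$-fat model} of a graph $H$ in a graph $G$ assigns a non-empty connected vertex set of $G$ to each vertex and each edge of $H$.
The set of an edge must meet the sets of its two ends, and any other two sets must be at distance at least $\delta$.
If such a model exists, then $H$ is a \emph{$\delta$-fat minor} of $G$.

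Georgakopoulos and Papasoglu~\cite{GP} conjectured that excluding a fat minor makes a graph quasi-isometric to a minor-free graph.
This is false~\cite{DHIM}, even if the excluded fat minor is a grid and the excluded minor may be arbitrarily large~\cite{AD}.
It has therefore become a problem in its own right to decide which theorems about minor-free graphs survive; see the discussion by Filtser, Le, M\"ahlmann, Pilipczuk, and Pilipczuk~\cite{FLMPP}.
Positive answers are known for balanced separators~\cite{BLPP,DRSW}, flatness~\cite{FLMPP}, and asymptotic dimension~\cite{HIMW,W}.

What about Andreae's theorem?
Exact capture is too much to ask, since graphs of diameter two have no $3$-fat $K_2$ minor and have unbounded cop number.
The appropriate game is the one of Bonato, Chiniforooshan, and Pra\l at~\cite{BCP}, in which the cops win as soon as one of them is within distance $\rho$ of the robber.
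Let $c_\rho(G)$ be the number of cops needed to win this game on $G$.

\begin{question}\label{q:main}
Given $H$ and $\delta$, are there $k$ and $\rho$ such that $c_\rho(G)\leq k$ for every connected graph $G$ with no $\delta$-fat $H$ minor?
\end{question}

To our knowledge, this was open even for planar $H$.
We answer it for every $H$.

\begin{theorem}\label{thm:main}
For every $h\geq2$ there are $k=2^{2^{\Oh(h)}}$ and $g=2^{\Oh(h)}$ such that, for every $\delta\geq1$, every finite connected graph $G$ with no $\delta$-fat $K_h$ minor satisfies $c_{g\delta}(G)\leq k$.
\end{theorem}

\begin{corollary}\label{cor:induced}
For every graph $H$ there are $k$ and $\rho$ such that every finite connected graph $G$ excluding $H$ as an induced minor satisfies $c_\rho(G)\leq k$.
\end{corollary}

\subsection*{Guarding Geodesics at Large Scale}

Andreae's strategy repeatedly guards a shortest path in the robber's current territory.
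The cop on this path controls the vertices that are close to it \emph{within the territory}.
A fat model, however, needs distances to be large in the whole graph.
The path may run close to a vertex that its cop does not control, because the short connection between the two leaves the territory.
Enlarging the territory slightly only moves this problem to the new boundary.

We turn this obstruction into structure.
A robber who evades many cops defines a submeasure on the graph, together with $h$ distant connected sets whose spheres have large measure.
We try to join these sets by geodesics.
If we fail many times, then the failed geodesics form the rows of a mesh, whose columns are geodesics to one of the sets.
If the columns can be bypassed near each of many rows, then the mesh already contains a fat clique minor.
Otherwise the rows supply substitutes for the troublesome short connections.
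The cop uses the connections and the model uses the substitutes, and now the attempt to join distant sets succeeds.

\subsection*{Other Related Works}

Several of our tools come from earlier work.
Lemma~\ref{lem:geodesic} is the guarding argument of~\cite{AF}, and our regions form a haven in the spirit of Seymour and Thomas~\cite{ST}.
In Section~\ref{sec:regions} we grow a connected set one vertex at a time until a ball around it becomes large, and in Lemma~\ref{lem:model} we link such sets by geodesics from their spheres.
Both steps are adapted from Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak~\cite[Lemma~3.2 and Theorem~3.3]{DRSW}, who build on~\cite{CSSS}.
Systems of rows and columns appear in the work on asymptotic dimension~\cite{HIMW,W}.
Ordering columns by first visits, and splitting large sets along these orders, is taken from Walczak~\cite{W}.
Our rows are constructed differently and serve a different purpose.

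Other coarse versions of the game have been studied on infinite graphs~\cite{LMR,EGG}.
There the two sides have different speeds and the cops aim to protect a ball, so those results do not address Question~\ref{q:main}.

\section{From Evasion to Submeasures}\label{sec:outline}

Throughout, $G=(V,E)$ is finite and connected, $d$ is its metric, and $B(S,a)$ is the set of vertices at distance at most $a$ from $S$.
We identify paths and walks with their vertex sets.
A \emph{submeasure} is a monotone and subadditive function on the subsets of $V$ that vanishes on $\emptyset$.

A \emph{sentry} on a set $U\subseteq V$ is a map $\phi\colon U\to V$ of the form $\phi(x)=w_{\pi(x)}$, where $w_0\cdots w_n$ is a walk in $G$ and $|\pi(x)-\pi(y)|\leq1$ for every edge $xy$ of $G[U]$.
Constant maps and restrictions of sentries are sentries.
Suppose that the robber stays in $U$.
A cop who walks from $w_0$ towards $w_n$ eventually reaches the image of the robber's position, and can return to that image after every later move.
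We then say that the sentry is \emph{manned}.

Given an integer $R$ and connected sets $A_1,\ldots,A_h$, the \emph{level} of a vertex $v$ is $\lambda(v):=d(v,A_1\cup\cdots\cup A_h)$.
The \emph{roots} of $A_i$ are the vertices of
\[X_i:=\{x\in V\colon d(x,A_i)=\lambda(x)=R\}.\]
For each $x\in X_i$ fix a shortest path $P_i(x)$ from $x$ to $A_i$, called its \emph{column}.
The level drops by one at each step along a column.

The next proposition contains everything we need from the game.
It is proved in Section~\ref{sec:regions}.

\begin{proposition}\label{prop:regions}
For $h\geq2$ and $m\geq1$ there is $\kappa\leq2^{\Oh(h)}m$ with the following property.
Let $R\geq4\delta$, and suppose that $G$ has no $\delta$-fat $K_{h,h}$ minor and $c_{8R}(G)>2\kappa$.
Then there are connected sets $A_1,\ldots,A_h$ at pairwise distance more than $R$, a submeasure $\nu$, and a family of connected sets called \emph{regions}, each with an \emph{order} in $\{0,\ldots,m\}$, such that the following hold.
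\begin{enumerate}
\item[(R1)] There is a region of order $0$.
Every region $Z$ of order $s$ satisfies $\nu(V\setminus Z)\leq s$, and $\lambda\geq R-2\delta$ on $Z$.
\item[(R2)] If $Z$ is a region of order $s<m$ and $\phi$ is a sentry on $Z$, then $Z$ contains a region of order $s+1$ all of whose vertices $y$ satisfy $d(y,\phi(y))>6R$.
\item[(R3)] $\nu(X_i)=m$ for every $i$.
\end{enumerate}
\end{proposition}

Constant sentries show that every ball of radius $6R$ has measure at most $1$, and that we can remove such a ball from a region by raising its order by one.
Geodesics can be removed as well.

\begin{lemma}\label{lem:geodesic}
Let $Z$ be a region of order $s\leq m-h$.
Let $\Gamma$ be any graph with $V(\Gamma)\subseteq V$ that contains $G[Z]$, and give each edge $uv$ of $\Gamma$ the length $d(u,v)$.
If $Q$ is a union of at most $h$ shortest paths of $\Gamma$, then $Z$ contains a region of order at most $s+h$ all of whose vertices $y$ satisfy $d_\Gamma(y,Q)>3R$.
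\end{lemma}

\begin{proof}
It suffices to treat one path $Q$.
Replace each of its edges by a shortest path of $G$, obtaining a walk $w_0\cdots w_n$.
Each vertex $q$ of $Q$ equals $w_{\pi(q)}$, where $\pi(y):=\min\{n,d_\Gamma(w_0,y)\}$.
The map $\phi(y):=w_{\pi(y)}$ is a sentry on $Z$.
If $d_\Gamma(y,q)\leq3R$, then $d(y,q)\leq3R$ and $|\pi(y)-\pi(q)|\leq3R$, so $d(y,\phi(y))\leq6R$.
Now apply (R2).
\end{proof}

We will twice use the following way of assembling a model.

\begin{lemma}\label{lem:model}
Let $R\geq4\delta$, and let $A_1,\ldots,A_h$ be connected sets at pairwise distance more than $R$.
Let $H_1,\ldots,H_h$ be connected sets at pairwise distance at least $\delta$, on which $\lambda\geq\delta$.
Suppose that the roots $x_{ij}\in X_i\cap H_j$, for $1\leq i,j\leq h$, are at pairwise distance more than $4R$, and that $d(P_i(x_{ij}),H_{j'})\geq\delta$ whenever $j'\neq j$.
Then $K_{h,h}$ is a $\delta$-fat minor of $G$.
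\end{lemma}

\begin{proof}
Use the sets $A_i$ and $H_j$ for the vertices and the columns $P_i(x_{ij})$ for the edges.
These columns are at pairwise distance more than $2R$.
For $i'\neq i$, the vertex of level $\ell$ on $P_i(x_{ij})$ is at distance at least $\ell$ from $A_{i'}$.
This distance also exceeds $R-\ell$, because $d(A_i,A_{i'})>R$, so it is at least $R/2$.
The remaining separations are assumed.
\end{proof}

\section{Meshes}\label{sec:mesh}

Set
\[b:=h\delta,\quad r:=10hb,\quad M:=h+h^22^h,\quad N:=hM+h,\quad \tau:=3rN,\quad R:=(N+2)\tau.\]
In this section and the next, we assume that $G$ has no $\delta$-fat $K_{h,h}$ minor and that the conclusion of Proposition~\ref{prop:regions} holds.
We will reach a contradiction.

Starting from the sets $X_i$, we repeatedly pass to subsets.
Each such step either discards a set of measure $2^{\Oh(h)}$, or retains a $2^{-\Oh(h)}$ fraction of the measure up to an additive constant.
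The sets obtained in this way are called \emph{large}.
There are $2^{\Oh(h)}$ steps in total, and all regions that we use have order $2^{\Oh(h)}$.
None of these bounds depends on $m$, $\delta$, or $G$.
We can therefore fix $m=2^{2^{\Oh(h)}}$ so that all orders stay below $m-h$ and all large sets are non-empty.
In particular, a large set stays large when we intersect it with one of our regions or remove $2^{\Oh(h)}$ balls of radius $4R$ from it.

\begin{lemma}\label{lem:mesh}
There are a large set $X$ of roots of one of the sets $A_1,\ldots,A_h$, with columns $P(x)$, a region $Z_0\supseteq X$, connected sets $T_1,\ldots,T_M$ called \emph{rows}, and multiples $t_1<\cdots<t_M\leq R-2\tau$ of $\tau$, such that for every $i$:
\begin{enumerate}
\item[(M1)] $\lambda\geq t_i$ on $T_i$, and $T_i$ is at distance more than $3r$ from $Z_0$ and from every other row;
\item[(M2)] $d(P(x),T_i)\leq\delta$ for every $x\in X$;
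\item[(M3)] if $x\in X$, $u\in P(x)$, and $d(u,T_i)\leq a\leq3r$, then $|\lambda(u)-t_i|\leq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $T_1,\ldots,T_N$ and keep $M$ of them at the end.
Put $t_j:=j\tau$ and $a_j:=3r(N-j+1)$, so that $3r\leq a_j\leq\tau$.
Call a path \emph{descending} if it has length at most $R$ and the level drops by one at each step; a single vertex counts as such a path.

We maintain a shrinking region $Z$, initially of order $0$, and shrinking large sets $Y_i\subseteq X_i$.
In step $j$ we choose roots $x_{1j},\ldots,x_{hj}$ and a set $T_j$.
Afterwards $Z$ will be at distance more than $4R$ from these roots, and the following will hold.
\begin{itemize}
\item[$(*_j)$] If $u$ lies on a descending path starting in $Z$, $0\leq a\leq a_j$, and $\lambda(u)\geq t_j+a$, then $d(u,T_j)>a$.
\end{itemize}

To perform step $j$, choose $x_{ij}\in Y_i\cap Z$ for $1\leq i\leq h$ at pairwise distance more than $4R$.
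Let $D_j$ consist of the vertices of level at least $t_j$ that are at distance more than $3r$ from $T_1,\ldots,T_{j-1}$ and more than $\delta$ from the columns of all roots chosen in earlier steps.
Since $\lambda\geq R-2\delta\geq t_N+\tau$ on $Z$, the invariants give $Z\subseteq D_j$.
Let $T_j$ be a union of shortest paths in $G[D_j]$ from $x_{1j}$ to the other roots $x_{ij}$.
By Lemma~\ref{lem:geodesic}, we can shrink $Z$ so that it is at distance more than $3R$ from $T_j$ in $G[D_j]$, and at distance more than $4R$ in $G$ from the new roots.

Suppose that $(*_j)$ fails for a vertex $u$ on a descending path from $y\in Z$.
Follow that path from $y$ to $u$, and then take at most $a$ steps to $T_j$.
This walk has length at most $2R$, and all its levels are at least $t_j$.
Each of its vertices is within $a$ of a vertex of the descending path of level at least $t_j$.
For $j'<j$ we have $t_j\geq t_{j'}+a_{j'}$, so by $(*_{j'})$ the walk is at distance more than $a_{j'}-a\geq3r$ from $T_{j'}$.
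It is at distance more than $R$ from the earlier columns, because $y$ is at distance more than $4R$ from their roots.
Hence the walk lies in $D_j$, contrary to the choice of $Z$.
This proves $(*_j)$.

To finish the step, split each $Y_i$ into the roots whose columns are within $\delta$ of $T_j$ and the remaining roots, and keep a part of maximum measure.
If we keep the first part, we say that $T_j$ \emph{hugs} $A_i$.

Suppose that $h$ of the sets $T_j$ hug none of $A_1,\ldots,A_h$.
Consider these sets and the roots chosen with them.
The column of such a root is at distance more than $\delta$ from the earlier ones of these sets because they hug nothing, and from the later ones by the definition of $D_j$.
So Lemma~\ref{lem:model} yields a $\delta$-fat $K_{h,h}$ minor, a contradiction.

Therefore, some $A_i$ is hugged by $M$ of the sets $T_j$.
Take these as the rows, let $Z_0$ be the final region, and put $X:=Y_i\cap Z_0$.
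Then (M2) holds by the choice of the rows, while (M1) and (M3) follow from $T_j\subseteq D_j$ and $(*_j)$.
\end{proof}

\section{Main Structural Result}\label{sec:structure}

Fix a mesh as in Lemma~\ref{lem:mesh}.
The \emph{slab} of row $i$ is $S_i:=B(T_i,r)$.
Slabs are at pairwise distance more than $r$.
For $x\in X$, let $c_i(x)$ be the vertex of level $t_i$ on $P(x)$.
By (M2) and (M3), we have $d(c_i(x),T_i)\leq2\delta$.
Consequently,
\begin{equation}\label{eq:slab}
B(c_i(x),3hb+b+1)\subseteq S_i.
\end{equation}

A vertex \emph{visits} $y\in X$ if it is within distance $b$ of $P(y)$, and a walk visits $y$ if one of its vertices does.
The roots visited by a single vertex form a set of measure at most $1$.
For every $J\geq0$ and $y\in X$,
\begin{equation}\label{eq:visit}
\text{if }v\in T_i\cup\bigcup_{x\in X}B(c_i(x),J)\text{ visits }y\text{, then }d(v,c_i(y))\leq J+2b.
\end{equation}
Indeed, a vertex of $P(y)$ within $b$ of $v$ has level within $J+b$ of $t_i$.
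This follows from (M3) when $v\in T_i$, and from $|\lambda(v)-t_i|\leq J$ otherwise.

An \emph{$(i,J)$-path} is a path contained in the set displayed in~\eqref{eq:visit}.
A set $Y\subseteq X$ \emph{cuts} an $(i,J)$-path $P$ if every walk that joins the ends of $P$ inside
\[P\cup\bigcup_{x\in Y}B(c_i(x),J+3b)\]
visits every member of $Y$.
In that case every subset of $Y$ also cuts $P$.

\begin{lemma}\label{lem:cut}
Let $I$ be a set of $h2^h$ row indices, and let $Y\subseteq X$ be large.
Then there are $i\in I$ and $J\leq3b(h-1)$ such that some large subset of $Y$ cuts some $(i,J)$-path.
\end{lemma}

\begin{proof}
Suppose not.
For $q=0,\ldots,h$, we construct roots $y_1,\ldots,y_q$ at pairwise distance more than $4R$, a large set $Y_q\subseteq Y$ at distance more than $4R$ from them, and a set $I_q\subseteq I$ of size at least $h2^{h-q}$.
For each $i\in I_q$ we also construct:
\begin{itemize}
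\item a walk $\omega_i$ in $T_i$, starting at a fixed vertex $o_i$, that visits every member of $Y_q$ and none of $y_1,\ldots,y_q$;
\item for each $p\leq q$, an $(i,3bq)$-path $P_{ip}$ from $o_i$ to a vertex at distance $b+1$ from $P(y_p)$, which visits none of $y_1,\ldots,y_q$.
\end{itemize}
For $q=0$, take $Y_0:=Y$ and $I_0:=I$, and let $\omega_i$ pass through all of $T_i$.

Let $q<h$.
For $y\in Y_q$, let $f_i(y)$ be the time at which $\omega_i$ first visits $y$.
Start with $Y':=Y'':=Y_q$, and do the following for each $i\in I_q$.
Choose the least $\theta$ such that $\{y\in Y'\colon f_i(y)\leq\theta\}$ has measure at least $\nu(Y')/2$.
Each value of $f_i$ is taken on a set of measure at most $1$, so the rest of $Y'$ is large too.
Replace $Y''$ by a large part on one side of the threshold, and replace $Y'$ by its part on the other side.
At the end, for each $i$, all values of $f_i$ on one of the two sets are smaller than all its values on the other.
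By symmetry, we may assume that $Y'$ comes first for at least half of the indices $i$, and we let $I_{q+1}$ consist of these.

For $i\in I_{q+1}$ and $p\leq q$, consider the roots of $Y''$ that are visited by every walk joining the ends of $P_{ip}$ inside
\[P_{ip}\cup\bigcup_{x\in Y_q}B(c_i(x),3b(q+1)).\]
This set of roots cuts $P_{ip}$.
If these sets covered $Y''$, then one of them would be large, contrary to our assumption.
So we can choose $y_{q+1}\in Y''$ outside all of them.
Replace each $P_{ip}$ by a path with the same ends, inside the displayed set, that does not visit $y_{q+1}$.
The new path does not visit $y_1,\ldots,y_q$ either, since $Y_q$ is at distance more than $4R$ from these roots.

Truncate $\omega_i$ just before its first visit to $y_{q+1}$.
It still visits every member of $Y'$, and it now ends at distance $b+1$ from $P(y_{q+1})$.
Let $P_{i,q+1}$ be a path in $\omega_i$ joining its two ends, and put $Y_{q+1}:=Y'\setminus B(y_{q+1},4R)$.
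This completes the construction.

Now take $h$ indices $i\in I_h$ and put $H_i:=P_{i1}\cup\cdots\cup P_{ih}$.
Let $E_{ip}$ be a path of length $b+1$ from the last vertex of $P_{ip}$ to $P(y_p)$.
By~\eqref{eq:slab}, the sets $H_i$ and $E_{ip}$ lie in $S_i$.
The columns $P(y_p)$ are at distance more than $2R$ from each other, and more than $b$ from every $H_i$.
So the sets $H_i$, the columns $P(y_p)$, and the paths $E_{ip}$ form a $\delta$-fat model of $K_{h,h}$, a contradiction.
\end{proof}

The next lemma provides the substitutes mentioned in the introduction.
Suppose that $Y$ cuts an $(i,J)$-path $P$, where $J\leq3b(h-1)$.
Call a subpath of $P$ \emph{local} if $d(c_i(y),c_i(y'))\leq3r$ for all $y,y'\in Y$ that it visits.

\begin{lemma}\label{lem:local}
If $x,x'\in Y$ and $d(c_i(x),c_i(x'))\leq2J+6b$, then some local subpath of $P$ visits both $x$ and $x'$.
\end{lemma}

\begin{proof}
Write $B_y:=B(c_i(y),J+3b)$ for $y\in Y$.
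By~\eqref{eq:visit}, every vertex of $P$ that visits $y$ lies in $B_y$.
The set $B_x\cup B_{x'}$ is connected.
Let
\[F:=\{y\in Y\colon d(c_i(y),c_i(x))>14hb\}.\]
Since $4(J+3b)+2b\leq14hb$, another application of~\eqref{eq:visit} shows that for $y\in F$, no vertex of $B_y$ visits $x$ or $x'$, and no vertex of $B_x\cup B_{x'}$ visits $y$.

Let $p$ and $p'$ be the first and last vertices of $P$ that visit $x$ or $x'$.
Follow $P$ to $p$, cross $B_x\cup B_{x'}$ to $p'$, and follow $P$ to its end.
This walk visits every $y\in F$, because $Y$ cuts $P$.
So $P$ visits $y$ before $p$, in which case we call $y$ \emph{early}, or after $p'$, in which case we call $y$ \emph{late}.
Call a vertex of $P$ early if it is the first vertex or visits an early root, and late if it is the last vertex or visits a late root.
Let $\sigma$ be a shortest subpath of $P$ with an early end $e$ and a late end $f$.
No interior vertex of $\sigma$ visits a member of $F$.

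If $e$ is not the first vertex of $P$, then it visits an early root $y$.
We can then reach $e$ from the start of $P$ without visiting $x$ or $x'$: follow $P$ to its first visit to $y$, and cross $B_y$.
Likewise, either $f$ is the last vertex of $P$, or we can get from $f$ to that vertex without visiting $x$ or $x'$.
As $Y$ cuts $P$, it follows that $\sigma$ visits both $x$ and $x'$.
Trim $\sigma$ so that each of its ends visits $x$ or $x'$, keeping all such visits.
It then visits no member of $F$, so it is local because $28hb\leq3r$.
\end{proof}

\begin{theorem}\label{thm:structure}
With $R$ and $m$ as in Section~\ref{sec:mesh}, every graph satisfying the conclusion of Proposition~\ref{prop:regions} has a $\delta$-fat $K_{h,h}$ minor.
\end{theorem}

\begin{proof}
Suppose not, so that the preceding lemmas apply.
Divide the row indices $h+1,\ldots,M$ into $h$ groups of size $h2^h$, and apply Lemma~\ref{lem:cut} to each group in turn, shrinking the large set each time.
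We obtain indices $i_1>\cdots>i_h>h$ and one large set $Y$ that cuts an $(i_j,J_j)$-path $L_j$ for every $j$, where $J_j\leq3b(h-1)$.
The rows $T_1,\ldots,T_h$ will provide one side of the model, and the paths $L_j$ will help to build the other.

\medskip\noindent\emph{The first side.}
For $\ell=h,h-1,\ldots,1$, consider the members of $Y$ that have not yet been assigned, and a walk through all of $T_\ell$.
Let $A'_\ell$ be the shortest initial segment of the walk that is within $\delta$ of the columns of a subset carrying at least half of their measure.
Assign to $Y_\ell$ all unassigned roots whose columns are within $\delta$ of $A'_\ell$.
One vertex adds at most $1$ to the measure, so both $Y_\ell$ and the set of unassigned roots are large.
By construction,
\begin{equation}\label{eq:blocks}
d(P(y),A'_{\ell'})>\delta\quad\text{for }y\in Y_\ell\text{ and }\ell'>\ell.
\end{equation}

\medskip\noindent\emph{The second side.}
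For a vertex $y$, put $P^*(y):=P(y)$ if $y\in Y$, and $P^*(y):=\{y\}$ otherwise.
Let $b_j:=(h-j+1)\delta\leq b$.
We maintain a shrinking region $Z$, initially $Z_0$.
In step $j=1,\ldots,h$ we choose roots $x_{\ell j}\in Y_\ell\cap Z$ for $1\leq\ell\leq h$, at pairwise distance more than $4R$, and a connected set $H_j$ containing them.
Afterwards $Z$ will be at distance more than $4R$ from these roots, and
\begin{equation}\label{eq:far}
d(P^*(y),H_j)>b_j\quad\text{for every }y\in Z.
\end{equation}

For step $j$, abbreviate $i:=i_j$, $t:=t_i$, $J:=J_j$, $c:=c_i$, and $O(x):=B(c(x),J+2b)$.
Let $F_j$ be the set of vertices within distance $\delta$ of one of the slabs $S_1,\ldots,S_{i-1}$, one of $H_1,\ldots,H_{j-1}$, or the column of a root chosen in an earlier step.
We first observe the following.
\begin{itemize}
\item[$(\dagger)$] If $y\in Z$, $u\in P^*(y)$, and $\lambda(u)\geq t-b$, then $B(u,b_j)$ is disjoint from $F_j$.
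\end{itemize}
Indeed, $u$ is at distance more than $3r$ from $T_1,\ldots,T_{i-1}$ by (M1) and (M3).
It is at distance more than $b_j+\delta$ from $H_1,\ldots,H_{j-1}$ by~\eqref{eq:far}, and more than $2R$ from the earlier columns.

Define
\[D:=\bigl(\{v\colon\lambda(v)\geq t\}\setminus F_j\bigr)\cup\bigcup_{x\in Y\cap Z}O(x).\]
By $(\dagger)$, the set $D$ contains $Z$, and it contains the part of $P(y)$ from $y$ to $c(y)$ for every $y\in Y\cap Z$.
Form $\Gamma$ from $G[D]$ by adding a \emph{virtual edge} $c(x)c(x')$ whenever $x,x'\in Y\cap Z$ are visited by a common local subpath of $L_j$ and $c(x)\neq c(x')$.
Its length $d(c(x),c(x'))$ is at most $3r$.

Choose the roots $x_{\ell j}$, and let $Q$ be a union of shortest paths of $\Gamma$ from $x_{1j}$ to the others.
Obtain $H_j$ from $Q$ by replacing each virtual edge $c(x)c(x')$ by a walk of $G$ in $O(x)\cup\sigma\cup O(x')$, where $\sigma$ is a local subpath that visits $x$ and $x'$.
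Such a walk exists by~\eqref{eq:visit}.

We claim that $H_j$ is disjoint from $F_j$.
We only need to check the sets $O(x)$ and the subpaths $\sigma$.
They lie in $S_i$, which is far from the other slabs.
The slab $S_i$ is also at distance more than $\delta$ from $H_{j'}$ for $j'<j$, because $H_{j'}$ avoids $F_{j'}$ and $i<i_{j'}$.
Finally, let $z$ be a root chosen earlier and let $x\in Y\cap Z$.
Then $d(x,z)>4R$, so $O(x)$ is far from $P(z)$ and $d(c(x),c(z))>3r$.
As $z\in Y$, no local subpath that visits $x$ can visit $z$.
The claim follows.

Next we show that every $y\in Z$ with $d(P^*(y),H_j)\leq b_j$ satisfies $d_\Gamma(y,Q)\leq3R$.
Take $u\in P^*(y)$ and $v\in H_j$ with $d(u,v)\leq b_j$.
One of the following cases applies.
\begin{enumerate}
\item \emph{The vertex $v$ lies on $Q$ and $\lambda(v)\geq t$.}
Then $\lambda(u)\geq t-b$.
Follow $P^*(y)$ from $y$ to $u$, and then take a shortest path to $v$.
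This walk avoids $F_j$ by $(\dagger)$.
If it has a vertex of level below $t$, then $y\in Y$ and that vertex is within $2b$ of $c(y)$, so it lies in $O(y)$.
Thus the walk lies in $D$, and $d_\Gamma(y,Q)\leq R+b$.
\item \emph{We have $v\in O(x)$, where $x\in Y\cap Z$ and $O(x)$ meets $Q$.}
Since $v\in S_i$, property (M1) forces $y\in Y$.
By~\eqref{eq:visit}, we have $d(c(x),c(y))\leq2J+6b$.
By Lemma~\ref{lem:local}, the vertices $c(x)$ and $c(y)$ are equal or joined by a virtual edge.
Hence $d_\Gamma(y,Q)\leq R+3r+J+2b$.
\item \emph{The vertex $v$ lies on the subpath $\sigma$ used for a virtual edge $c(x)c(x')$ of $Q$.}
Again $y\in Y$ by (M1), and $\sigma$ visits $y$.
So $c(x)$ and $c(y)$ are equal or joined by a virtual edge, and $d_\Gamma(y,Q)\leq R+3r$.
\end{enumerate}
By Lemma~\ref{lem:geodesic}, we can now shrink $Z$ so that~\eqref{eq:far} holds.
Removing the balls of radius $4R$ around the new roots completes step $j$.

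\medskip\noindent\emph{The model.}
Let $E_{\ell j}$ follow $P(x_{\ell j})$ from its root until it first comes within $\delta$ of $A'_\ell$, and then take at most $\delta$ steps to $A'_\ell$.
These last steps lie in $S_\ell$.
We check that the sets $A'_\ell$, $H_j$, and $E_{\ell j}$ form a $\delta$-fat model of $K_{h,h}$.

The sets $A'_\ell$ lie in different rows.
Each $H_j$ avoids $F_j$, so it is at distance more than $\delta$ from $S_1,\ldots,S_h$ and from the earlier sets $H_{j'}$.
The sets $E_{\ell j}$ are far from each other because their roots are more than $4R$ apart.
The column $P(x_{\ell j})$ is at distance more than $\delta$ from $H_{j'}$, by~\eqref{eq:far} if $j'<j$ and by the definition of $F_{j'}$ if $j'>j$.
Finally, the part of this column used by $E_{\ell j}$ is at distance more than $\delta$ from $A'_{\ell'}$ for $\ell'\neq\ell$.
For $\ell'>\ell$ this is~\eqref{eq:blocks}.
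For $\ell'<\ell$ it follows from (M3), since that part has levels at least $t_\ell-\delta$.
We have found the model, a contradiction.
\end{proof}

\section{Proofs of Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a $\delta$-fat model of $K_{h,h}$ with vertex sets $A_i,H_j$ and edge sets $E_{ij}$.
It yields a $\delta$-fat model of $K_h$, with vertex sets $A_i\cup E_{ii}\cup H_i$ and edge sets $E_{ij}$ for $i<j$.
So $G$ has no $\delta$-fat $K_{h,h}$ minor.

Take $R=2^{\Oh(h)}\delta$ and $m=2^{2^{\Oh(h)}}$ as in Section~\ref{sec:mesh}, and take $\kappa$ from Proposition~\ref{prop:regions}.
If $c_{8R}(G)>2\kappa$, then that proposition and Theorem~\ref{thm:structure} give a contradiction.
Thus $k:=2\kappa$ and $g:=8R/\delta$ have the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:induced}]
Let $h:=\max\{2,|V(H)|\}$.
A $2$-fat model of $K_h$ contains a $2$-fat model of $H$.
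For each edge of $H$, take a shortest path in its set between the sets of its two ends, and add the interior of this path to one of those two sets.
The resulting vertex sets form an induced minor model of $H$.
So $G$ has no $2$-fat $K_h$ minor, and Theorem~\ref{thm:main} applies with $\delta=2$.
\end{proof}

\section{Territories, Sweeps, and Regions}\label{sec:regions}

It remains to prove Proposition~\ref{prop:regions}.
Set
\[\rho:=8R,\qquad S:=hm+h^2,\qquad \kappa:=2^h(S+1)+(h+1)S.\]
We play with $2\kappa$ cops and capture distance $\rho$, so by assumption the cops cannot force a win.

A sentry $\phi$ on $C$ \emph{guards} an edge $xy$ with $x\in C$ and $y\notin C$ if $d(y,\phi(x))\leq\rho$.
A \emph{fence} of a non-empty connected set $C$ is a family of sentries on $C$ that guard all edges leaving $C$.
Let $\cost(C)$ be the minimum size of a fence.
While a fence is manned, the robber loses as soon as he leaves $C$.
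We call $C$ \emph{safe} if there is a position, with the robber in $C$ and about to move, in which a fence of $C$ of size at most $\kappa$ is manned and from which the cops cannot force a win.

\begin{lemma}\label{lem:safe}
The set $V$ is safe.
Moreover, the following hold for every safe set $C$.
\begin{enumerate}
\item Every connected set $C'\supseteq C$ with $\cost(C')\leq\kappa$ is safe.
\item Let $\cost(C)<\kappa$, let $\phi$ be a sentry on $C$, and let $Y\subseteq C$ satisfy $d(y,\phi(y))<\rho$ for all $y\in Y$.
Then $G[C\setminus Y]$ has a safe component of cost at most $\cost(C)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $V$ has the empty fence, so it is safe.
Start from a position witnessing that $C$ is safe, and let the robber play so that the cops can never force a win.
He stays in $C$ as long as a fence of $C$ is manned.
For~(1), the at least $\kappa$ free cops man a minimum fence of $C'$.

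For~(2), first man a minimum fence of $C$ in the same way, release the old fence, and then man $\phi$.
The robber has not lost, so he is in a component of $G[C\setminus Y]$.
The manned sentries restrict to a fence of this component, since $\phi$ guards every edge from it to $Y$.
\end{proof}

\subsection*{The Sweep}

Let $k_j:=2^{h-j}(S+1)$, so that $k_j>S+k_{j+1}+\cdots+k_h$.
For $j=1,\ldots,h$ we choose $A_j$, a connected set $U_j$, and a safe set $C_j\subseteq C_{j-1}\cap U_j$ of cost at most $k_1+\cdots+k_j$, starting from $C_0:=V$.
Write $B_j:=B(A_1\cup\cdots\cup A_j,R)$ and $B_0:=\emptyset$.
The set $U_j$ will be disjoint from $B_j$.

Let $\Omega_j$ be the component of $G-B_{j-1}$ that contains $C_{j-1}$.
A \emph{candidate} is a pair $(A,U)$ of connected subsets of $\Omega_j$, where $A$ may be empty, such that $U\cap B(A,R)=\emptyset$ and $U\cap C_{j-1}$ contains a safe set.
Its \emph{price} is the least number of sentries on $U$ that guard all edges from $U$ to $V\setminus(U\cup B_{j-1})$.
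Every component of $G[U\cap C_{j-1}]$ has cost at most $\cost(C_{j-1})$ plus this price.
If the price is at most $k_j$, then one of these components is safe by Lemma~\ref{lem:safe}(1).

The candidate $(\emptyset,\Omega_j)$ has price $0$.
Choose a candidate $(A_j,U_j)$ of price at most $k_j$ with $|A_j|$ maximum, and let $C_j$ be a safe component of $G[U_j\cap C_{j-1}]$.
We claim that
\begin{equation}\label{eq:tight}
\text{every candidate of the form }(A_j,U)\text{ has price at least }k_j.
\end{equation}
Suppose that $(A_j,U)$ has a smaller price.
Since $A_j\neq\Omega_j$, there is $v\in\Omega_j\setminus A_j$ such that $A_j\cup\{v\}$ is connected.
Apply Lemma~\ref{lem:safe}(2) to a safe component of $G[U\cap C_{j-1}]$ and the constant sentry at $v$.
This gives a safe set disjoint from $B(v,R)$.
Let $U'$ be the component of $G[U\setminus B(v,R)]$ that contains it.
Then $(A_j\cup\{v\},U')$ is a candidate of price at most $k_j$, contrary to the choice of $A_j$.

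This proves~\eqref{eq:tight}, which in particular shows that $A_j\neq\emptyset$.
The sets $A_1,\ldots,A_h$ are at pairwise distance more than $R$, because $A_j\subseteq\Omega_j$.

\subsection*{Small Sets}

Put $W:=\{v\colon\lambda(v)\geq R-2\delta\}$, and note that $\lambda>R$ on $C_h$.
A set $Y$ is \emph{$s$-small in} $U$ if it is a disjoint union $Y_1\cup\cdots\cup Y_s$ of subsets of $U$, and for each $q$ there is a sentry $\phi_q$ on $U\setminus(Y_1\cup\cdots\cup Y_{q-1})$ such that $d(y,\phi_q(y))\leq6R$ for all $y\in Y_q$.
If $Y$ is $s$-small in $U$, and $Y'$ is $s'$-small in $U$ or in $U\setminus Y$, then $Y\cup Y'$ is $(s+s')$-small in $U$.

Let $Y$ be $s$-small in $W$.
For a vertex $y\notin Y$,
\begin{equation}\label{eq:thick}
\text{if }\lambda(y)\geq R\text{ and }d(y,Y)\leq2\delta\text{, then }d(y,\phi_q(y))<\rho\text{ for some }q.
\end{equation}
Indeed, a shortest path from $y$ to $Y$ stays in $W$ and meets $Y$ only in its last vertex, say in $Y_q$.
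So it lies in the domain of $\phi_q$, and $d(y,\phi_q(y))\leq6R+4\delta$.

\begin{lemma}\label{lem:reach}
Let $Y$ be $S$-small in $W$, and let $C\subseteq C_h$ be safe with $\cost(C)\leq\kappa-S$.
Then $C$ contains a safe set $C'$ with $\cost(C')\leq\cost(C)+S$ and $d(C',Y)>2\delta$.
Moreover, for every $j$ there is a path from $C'$ to $X_j$ that avoids $B(Y,2\delta)$ and on which $\lambda\geq R$.
\end{lemma}

\begin{proof}
For $q=1,\ldots,S$, apply Lemma~\ref{lem:safe}(2) with $\phi_q$, deleting all vertices $y$ with $d(y,\phi_q(y))<\rho$.
This deletes the vertices of $Y_q$, so the next sentry is defined on the resulting set.
By~\eqref{eq:thick}, the final set $C'$ is at distance more than $2\delta$ from $Y$.

Fix $j$, and let $U$ be the component containing $C'$ of the graph induced on
\[(U_{j+1}\cap\cdots\cap U_h)\setminus\bigl(B_j\cup B(Y,2\delta)\bigr),\]
where an empty intersection means $V$.
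Then $\lambda>R$ on $U$.
If $U$ has a neighbor in $B(A_j,R)\setminus B(Y,2\delta)$, then this neighbor lies in $X_j$ and we are done.

Suppose not, and consider an edge $xy$ with $x\in U$ and $y\notin U\cup B_{j-1}$.
If $y\in B(Y,2\delta)$, then $y\notin Y$ and $\lambda(y)\geq R$, so some $\phi_q$ guards $xy$ by~\eqref{eq:thick}.
Otherwise $y\notin B_j$, so there is a least $\ell>j$ with $y\notin U_\ell$.
Then $y\notin B_{\ell-1}$, so $xy$ is guarded by one of the at most $k_\ell$ sentries on $U_\ell$.
Thus $(A_j,U)$ is a candidate of price at most $S+k_{j+1}+\cdots+k_h<k_j$, contrary to~\eqref{eq:tight}.
\end{proof}

Let $Y$ be $S$-small in $W$.
Call a component $Z$ of $G[W\setminus Y]$ \emph{alive} if it contains a safe subset of $C_h$.
Lemma~\ref{lem:reach} shows that some component is alive.
The sentries of $Y$, together with a fence of $C_h$, form a fence of every component of $G[Z\cap C_h]$.
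So by Lemma~\ref{lem:safe}(1), an alive component contains a safe subset of $C_h$ of cost at most $\cost(C_h)+S$.
It follows from Lemma~\ref{lem:reach} that if $Y'\supseteq Y$ is also $S$-small in $W$, then every alive component for $Y$ contains an alive component for $Y'$.

\begin{lemma}\label{lem:few}
If $Y$ is $hm$-small in $W$, then $G[W\setminus Y]$ has fewer than $h$ alive components.
\end{lemma}

\begin{proof}
Suppose that $Z_1,\ldots,Z_h$ are alive, and treat them in turn.
In $Z_j$, start with a safe subset of $C_h$ of cost at most $\cost(C_h)+S$.
For $i=1,\ldots,h$, apply Lemma~\ref{lem:reach} to the current safe set and to $Y$ enlarged by all vertices of $W$ within $4R$ of the roots chosen so far.
The enlarged set is $S$-small, and the costs stay within $\kappa$.
We obtain a smaller safe set and a path from it to a root $x_{ij}\in X_i$.

Let $H_j$ be the union of these $h$ nested safe sets and $h$ paths.
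It is a connected subset of $Z_j$ that avoids $B(Y,2\delta)$ and on which $\lambda\geq R$.
A path of length at most $2\delta$ starting in $H_j$ therefore stays in $Z_j$.
Hence $d(H_j,H_{j'})>2\delta$ for $j'\neq j$.
A vertex of $P_i(x_{ij})$ within $\delta$ of $H_{j'}$ would have level at least $R-\delta$, and so would be within $\delta$ of $x_{ij}\in H_j$, which is impossible.
Lemma~\ref{lem:model} now gives a $\delta$-fat $K_{h,h}$ minor, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regions}]
Start with $Y^*:=\emptyset$.
As long as adding to $Y^*$ some set that is $m$-small in $W\setminus Y^*$ increases the number of alive components, add such a set.
By Lemma~\ref{lem:few}, this happens at most $h-2$ times.
Fix an alive component $Z^*$ for the final $Y^*$.

Let $Y$ be $s$-small in $W\setminus Y^*$, where $s\leq m$.
Every alive component for $Y^*$ contains an alive component for $Y^*\cup Y$, and their number does not increase.
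So $Z^*$ contains exactly one of them.
Denote it by $\beta(Y)$, and declare it to be a region of order $s$.
By uniqueness, $Y\subseteq Y'$ implies $\beta(Y')\subseteq\beta(Y)$.

For $T\subseteq V$, let $\nu(T)$ be the least order of a region disjoint from $T$, or $m$ if there is no such region.
This function is monotone and vanishes on $\emptyset$.
It is subadditive because $\beta(Y\cup Y')\subseteq\beta(Y)\cap\beta(Y')$ whenever the two orders add up to at most $m$.

Property (R1) is immediate.
For (R2), extend a sentry $\phi$ on $\beta(Y)$ to the other components of $G[W\setminus(Y^*\cup Y)]$ by a constant value on its walk.
Then add to $Y$ all $y\in\beta(Y)$ with $d(y,\phi(y))\leq6R$.
Finally, Lemma~\ref{lem:reach} shows that every region meets every $X_j$, which is (R3).
\end{proof}

\section{Conclusion: Remaining Questions}

Theorem~\ref{thm:main} settles Question~\ref{q:main}, but its bounds are far from Andreae's quadratic one.
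We do not know whether a number of cops polynomial in $h$ suffices, or whether the capture distance can be made $\Oh(\delta)$ independently of $h$.

For fat minors a positive capture distance is necessary, but for induced minors it may not be.
Our proof places its rows at many different levels and treats balls of radius $R$ as negligible.
It therefore does not decide whether Corollary~\ref{cor:induced} holds with $\rho=0$.

\end{document}
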